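# Elevation Maxima on Triangulated Surfaces: A Tight Cubic Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Reeb graph of a height function pairs the critical points of a surface in $\mathbb R^3$. The elevation of a point is its height difference to its partner, and the local maxima of elevation over all directions locate protrusions, cavities and handles. For a triangulation of size $n$, the best known bounds come from enumerating all quadruples of vertices. They give $O(n^4)$ maxima, found in roughly $n^5$ time. We show that the worst-case number of elevation maxima is $\Theta(n^3)$, and we compute all of them in $O(n^{7/2}\log n)$ time. We first express the pairing by the rank function of a graphic matroid. We then count the maxima on each great circle of directions by a flow in an arrangement of lines. The upper bound extends to the persistent homology transform in every degree.

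## 1 Introduction

Sweeping a surface in $\mathbb R^3$ with a plane of normal $u$ produces a Reeb graph. Extended persistence pairs the nodes of this graph, one pair for each branch and each loop. Agarwal, Edelsbrunner, Harer and Wang [1] defined the *elevation* of a point as its height difference to its partner, measured in the normal direction at that point. Elevation is invariant under rigid motions and has no scale parameter. Its local maxima have been used as features for protein docking [15].

A local maximum involves at most four vertices of the triangulation. The algorithm of [1] therefore tests $O(n^4)$ candidates and takes $O(n^5\log^2 n)$ time. The later algorithm of Wang, Edelsbrunner and Morozov [14] is much faster in practice but has the same worst-case bound. To our knowledge, neither bound has been improved by a polynomial factor. The obstacle is the *four-legged* maxima, at which two vertices tie for the lower height of a pair and two others tie for the upper height.

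We determine the worst-case number of maxima and give a faster algorithm. Our results are as follows.

- We encode the pairs of all directional Reeb graphs by two graphic matroids of linear size (Lemma 7).
- We prove a flux formula that counts certain vertices of a line arrangement inside a convex region from data on its boundary (Lemma 9).
- We determine the number of elevation maxima:
  - every generic complex of size $n$ in $\mathbb R^3$ has $O(n^3)$ maxima (Theorem 11);
  - some embedded closed surfaces have $\Omega(n^3)$ maxima (Theorem 12).
- We compute all maxima deterministically in $O(n^{7/2}\log n)$ time (Theorem 14).
- We extend the upper bound to persistent homology in any fixed degree, over any field (Theorem 15).

## 2 Related Work

**Elevation and directional descriptors.** Elevation and the classification of its maxima by number of legs are due to [1]. The pairing was recast as extended persistence in [6] and related to level sets in [2]. The rule for following a pair through a family of functions is that of vineyards [7]. The families of all directional persistence diagrams and of all directional Reeb graphs are known as the persistent homology transform [13] and the Reeb transform [3]. A single Reeb graph can be computed in $O(n\log n)$ time [12], so testing the candidates one at a time still costs about $n^5$.

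**Levels and parametric matroids.** The optimal bases of a matroid with linearly varying weights trace concave chains in a line arrangement. This is the viewpoint of Eppstein [10] and of Dey's bound for $k$-sets [8], and our flow is a local form of these chains. Clarkson [5] bounded the number of local extrema of levels in arrangements. Katoh and Tokuyama [11] studied the peaks of $k$-levels and of parametric spanning trees, and theirs is the closest earlier work to our counting step. We need two further features. The matroid depends on a second, moving level, and a peak is measured on the sphere of directions rather than by the sign of a slope.

**Algorithmic tools.** We use Chazelle's hierarchical cuttings [4] and Eppstein's offline algorithm for dynamic spanning trees [9]. The flux formula tells the algorithm which cells of a cutting to discard.

## 3 Background on Reeb Graphs and Elevation

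Let $K$ be a connected simplicial complex with $n$ simplices, mapped to $\mathbb R^3$ linearly on each simplex. The main example is a triangulated closed surface. For $u\in\mathbb S^2$, let $f_u(p)=\langle u,p\rangle$. The Reeb graph of $f_u$ is obtained by contracting each component of each level set to a point. It depends only on the 2-skeleton, so until Section 9 we assume $\dim K\le 2$.

Suppose the vertex heights are distinct. For $b<d$, neither a vertex height, define two counts:

- $N^{\rm br}_u(b,d)$ is the number of components of $\{f_u\le d\}$ that miss $\{f_u\le b\}$;
- $N^{\rm lp}_u(b,d)$ is the number of components of the slab $\{b\le f_u\le d\}$.

**Definition 1 (Pairs).** Let $x,y$ be vertices with $f_u(x)<f_u(y)$. Let $b^\pm$ be just above and below $f_u(x)$, and let $d^\pm$ be just above and below $f_u(y)$. The multiplicities of $(x,y)$ as a *branch pair* and as a *loop pair* are

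$$\mu^{\rm br}_u(x,y)=N^{\rm br}_u(b^-,d^-)-N^{\rm br}_u(b^+,d^-)-N^{\rm br}_u(b^-,d^+)+N^{\rm br}_u(b^+,d^+),$$

$$\mu^{\rm lp}_u(x,y)=N^{\rm lp}_u(b^+,d^-)-N^{\rm lp}_u(b^-,d^-)-N^{\rm lp}_u(b^+,d^+)+N^{\rm lp}_u(b^-,d^+).$$

A function of $(b,d)$ is *separable* if it is a function of $b$ plus a function of $d$. Adding a separable function to either count does not change the multiplicities.

The extended persistence pairs of the Reeb graph are of four kinds [1, 2, 6]:

- the branch pairs of $u$;
- the branch pairs of $-u$;
- the loop pairs;
- the *global pair*, formed by the lowest and the highest vertex.

The points $(f_u(x),f_u(y))$ of the loop pairs form the *loop diagram*. After swapping coordinates, it is the part of the degree-one extended subdiagram of $K$ in which birth exceeds death [2]. The stability of extended persistence gives the following.

**Theorem 2 ([2, 6]).** *Let $f,g$ be piecewise linear functions on $K$ with $\|f-g\|_\infty\le\varepsilon$. There is a partial matching of their loop diagrams that moves each point by at most $\varepsilon$ in each coordinate and matches every point $(b,d)$ with $d-b>2\varepsilon$.*

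Two vertices $v,w$ *tie* on the great circle $C_{vw}=\{u:f_u(v)=f_u(w)\}$. These circles cut $\mathbb S^2$ into open cells, and the multiplicities are constant on each cell. Elevation is made continuous by following a pair across the circles. This is the surgery of [1], which we state in the language of vineyards [7].

**Definition 3 (Elevation maximum).** Fix a kind of pair. A *local vine* at $u_0$ assigns to each cell incident to $u_0$ a pair $(x,y)$ of positive multiplicity, subject to two conditions.

- **(V1)** The heights $f_u(x)$ and $f_u(y)$ glue to continuous functions $b(u)<d(u)$ near $u_0$.
- **(V2)** Two adjacent cells receive different pairs only if one of these pairs has different multiplicities in the two cells.

The *elevation* of the vine is $d(u)-b(u)$. Suppose it has a local maximum at $u_0$. Let $X$ and $Y$ be the sets of vertices at heights $b(u_0)$ and $d(u_0)$. Then $(u_0,X,Y)$ is an *elevation maximum* with $|X|\,|Y|$ *legs*.

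We assume throughout that the vertices are generic. Specifically, we use two conditions, which hold on an open dense set of placements.

- **(G1)** In every direction, the number of distinct vertex heights is at least the number of vertices minus two.
- **(G2)** Suppose $u$ lies on $C_{x_1x_2}$ and on a second tie circle, and $f_u(v)\ne f_u(x_1)$. Then $f_u(v)-f_u(x_1)$ has nonzero derivative along $C_{x_1x_2}$ at $u$.

By (G1), every maximum has $|X|+|Y|\le4$, and hence at most four legs.

## 4 Background on Matroids and Cuttings

The rank function $r$ of a matroid is monotone and submodular, and one element raises it by at most one. For sets $B,P,Q$ of elements, define the *defect*

$$\delta(P,Q\mid B)=r(B\cup P)+r(B\cup Q)-r(B)-r(B\cup P\cup Q)\ \ge 0 .$$

In the graphic matroid of a graph, the rank of a set of arcs is the number of nodes minus the number of components it leaves. Running times refer to the real RAM.

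**Theorem 4 (Hierarchical cuttings [4]).** *There is a constant $c>1$ with the following property. Given $N$ lines and $1\le\rho\le N$, one can compute in $O(N\rho)$ time a bounded-degree tree of possibly unbounded triangles, together with the lines crossing each triangle. The root is the plane, and the children of a triangle subdivide it. Level $i$ has $O(c^{2i})$ triangles, each crossed by at most $N/c^i$ lines. The last level is the first with $c^i\ge\rho$.*

**Theorem 5 (Offline connectivity [9]).** *Given a graph of size $O(m)$ and a sequence of $O(m)$ arc insertions and deletions, known in advance, one can compute the number of components after every update in $O(m\log m)$ total time.*

This is the case of offline minimum spanning trees in which present arcs have weight $0$ and absent arcs have weight $1$.

## 5 Pairs as Rank Defects

We now replace the topology of level sets by a fixed matroid in which each element is switched on by a single vertex.

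**Definition 6 (Encoding).** Consider a matroid in which every element is labeled by a vertex and is declared *lower* or *upper*. Given $(u,b,d)$, an upper element labeled $v$ is *present* if $f_u(v)\le d$. For the lower elements we fix one of two rules: an element labeled $w$ is present if $f_u(w)\le b$, or it is present if $f_u(w)\ge b$.

Let $L_x$ be the set of lower elements labeled $x$, and $U_y$ the set of upper elements labeled $y$. The matroid *encodes* a kind of pair if, whenever the vertex heights are distinct and $f_u(x)<f_u(y)$,

$$\mu_u(x,y)=\delta(L_x,U_y\mid B)-\kappa(x,y). \tag{1}$$

Here $B$ is the set of elements outside $L_x\cup U_y$ that are present at $(u,f_u(x),f_u(y))$, and $\kappa(x,y)\ge0$ does not depend on $u$.

**Lemma 7 (Graphic encoding).** *Branch pairs and loop pairs are each encoded by a graphic matroid with $O(n)$ elements. Both graphs and the nonzero values of $\kappa$ can be computed in $O(n\log n)$ time.*

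The proof is in Appendix A.1.

Fix an encoding and two vertices $x_1,x_2$. We cover $C_{x_1x_2}$, except for two generic points, by two half-circles of the form

$$u(\lambda)=\frac{p+\lambda q}{\sqrt{1+\lambda^2}},\qquad \lambda\in\mathbb R,$$

with $p,q$ orthonormal. For each vertex $v$, put $\ell_v(\lambda)=\langle p+\lambda q,\,v-x_1\rangle$.

Let a point $(\lambda,h)$ with $h>0$ represent the direction $u(\lambda)$ with the levels

$$b=f_u(x_1),\qquad d=b+\frac{h}{\sqrt{1+\lambda^2}}.$$

Then $U_v$ is present exactly above the line $h=\ell_v(\lambda)$. For $w\ne x_1,x_2$, the set $L_w$ is present on one side of the vertical line $\ell_w(\lambda)=0$. The sets $L_{x_1}$ and $L_{x_2}$ sit exactly at the lower level. We choose $S\subseteq\{x_1,x_2\}$ and declare $L_x$ present exactly for $x\in S$. This gives a *lower tie arrangement* in the half-plane $h>0$.

An *upper tie arrangement* is defined in the same way with $d=f_u(x_1)$ and $h<0$. Now the upper elements give vertical lines and the lower elements give nonvertical lines. We reflect the $h$-axis if necessary, so that the latter are again present above their lines.

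There are $O(n^2)$ tie arrangements. By (G1), no three lines of a tie arrangement meet in its open half-plane.

## 6 Flows in Line Arrangements

We abstract the situation of Section 5. A *half-plane system* in an open convex region $\Omega$ consists of:

- a matroid with $N$ elements, and a fixed set of elements that are always present;
- finitely many distinct lines, no three meeting in $\Omega$;
- for each line, its own *bundle* of elements, present on one side of that line. For a nonvertical line this is the upper side.

The rank of a point is the rank of the elements present there.

We orient each line so that its bundle is present on its left. A vertical line has slope $+\infty$ if it points up, and slope $-\infty$ if it points down. The *flow* on an edge of the arrangement is the rank on its left minus the rank on its right. It lies between $0$ and the size of the bundle.

At a crossing of two lines with bundles $P$ and $Q$, let $B$ be the set of other elements present. The *defect* of the crossing is $\delta(P,Q\mid B)$. A crossing with positive defect is a *pivot*.

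**Definition 8 (Coloring).** A *coloring* splits the part of each line in $\Omega$ into a red initial part and a blue final part, either of which may be empty. We require that the points where the color changes are not crossings. We also require that wherever a red part crosses a blue part, the red line has the larger slope.

**Lemma 9 (Flux formula).** *Let $\Delta\subset\Omega$ be a convex polygon whose boundary is transverse to the lines and avoids crossings and color changes. Let $\Phi(\Delta)$ be the total flow entering $\Delta$ on red parts minus the total flow leaving $\Delta$ on red parts. Then*

$$\Phi(\Delta)=\sum_{\text{red–blue crossings in }\Delta}\text{defect}\;+\sum_{\text{color changes in }\Delta}\text{flow}. \tag{2}$$

*In particular, the red–blue pivots and the color changes with positive flow number at most $N$ in total.*

*Proof.* Consider a crossing with defect $\delta$. Let $P$ be the bundle of the line with the larger slope, and $Q$ the other bundle.

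Along the line of $P$, the bundle $Q$ is absent just before the crossing and present just after it. So the flow on this line changes from

$$r(B\cup P)-r(B)\qquad\text{to}\qquad r(B\cup P\cup Q)-r(B\cup Q),$$

which is a decrease of $\delta$. Along the line of $Q$, the bundle $P$ is present before the crossing and absent after it. So the flow on that line increases by $\delta$. Both statements also hold for vertical lines, by our choice of their slopes.

Now add up the decrease of flow along all red parts inside $\Delta$. A red–red crossing contributes $\delta-\delta=0$. A red–blue crossing contributes $\delta$, because the red line has the larger slope. The sum also telescopes to the red inflow, minus the red outflow, minus the flow at the color changes. This proves (2).

For the last claim, choose $\Delta$ containing all crossings and color changes in $\Omega$. Each line enters $\Delta$ at most once, with flow at most the size of its bundle. Hence $\Phi(\Delta)\le N$. All terms on the right of (2) are nonnegative integers. ∎

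We use three colorings of tie arrangements. In the first, only the lines of slope $+\infty$ are red. In the second, only the lines of slope $-\infty$ are blue. Every pivot on a vertical line is red–blue in one of these two.

The third is the *elevation coloring* of a lower tie arrangement. Lines of slope $+\infty$ are red and lines of slope $-\infty$ are blue. A nonvertical line $h=\ell_v(\lambda)$ is red where $f_u(v)-f_u(x_1)$ increases with $\lambda$, and blue where it decreases.

**Lemma 10.** *The elevation coloring satisfies Definition 8.*

*Proof.* We have $f_u(v)-f_u(x_1)=\ell_v(\lambda)/\sqrt{1+\lambda^2}$. As a function of the angle on the half-circle, this is a sinusoid. It is concave where it is positive, that is, in $h>0$. So its derivative changes sign there at most once, from positive to negative. By (G2), the change does not occur at a crossing.

For a line of slope $s$ through $(\lambda,h)$, the derivative has the sign of $s(1+\lambda^2)-\lambda h$. This expression increases with $s$. Hence at any crossing a red line has larger slope than a blue line. ∎

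## 7 The Number of Elevation Maxima

We can now prove the upper bound. The main step shows that every four-legged maximum is a red–blue pivot.

**Theorem 11 (Upper bound).** *A generic complex with $n$ simplices in $\mathbb R^3$ has $O(n^3)$ elevation maxima.*

*Proof.* The elevation of the global pair is $\max_{x,y}\,(f_u(y)-f_u(x))$. At a local maximum, each term attaining this maximum is itself locally maximal. Hence $u=(y-x)/|y-x|$ for some vertices $x,y$, and there are $O(n^2)$ such directions.

The branch pairs of $-u$ are symmetric to those of $u$. So it suffices to treat one kind of pair that has an encoding with $N=O(n)$ elements. Let $(u_0,X,Y)$ be a maximum of this kind.

*One leg.* Here $X=\{x\}$ and $Y=\{y\}$, and again $u_0=(y-x)/|y-x|$. There are $O(n^2)$ possibilities.

*Two legs.* One of $X,Y$ is $\{x_1,x_2\}$ and the other is $\{v\}$. Along $C_{x_1x_2}$, the elevation equals $|f_u(v)-f_u(x_1)|$. So $u_0$ is one of the two critical points of $f_u(v)-f_u(x_1)$ on that circle. There are $O(n^3)$ possibilities.

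*Three legs.* One of $X,Y$ has three vertices and the other is $\{v\}$. In a cell incident to $u_0$, the vine pairs $v$ with one of the three. Call that vertex $w$ and the other two $x_1,x_2$.

By (1) and $\kappa\ge0$, the defect of this pair is positive. It equals the defect at the crossing of the vertical line of $w$ with the line of $v$ in a tie arrangement of $x_1,x_2$. Here $S$ records which of the bundles of $x_1,x_2$ are present at the height of $w$ in that cell. By Lemma 9 and the first two colorings, each tie arrangement has at most $2N$ pivots on vertical lines. This gives $O(n^3)$ possibilities.

*Four legs.* Let $X=\{x_1,x_2\}$ and $Y=\{y_1,y_2\}$. By (G1), exactly two tie circles pass through $u_0$. Consider the two incident cells on one side of $C_{x_1x_2}$. They are adjacent across $C_{y_1y_2}$, and each borders one of the two arcs of $C_{x_1x_2}$ that end at $u_0$.

Suppose the vine used the same upper vertex $y_j$ in both cells. By (V1), its elevation along $C_{x_1x_2}$ would be $f_u(y_j)-f_u(x_1)$ on both sides of $u_0$. By (G2), this has no local maximum at $u_0$. So the two upper vertices differ.

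Since $u_0$ is a local maximum, one of the functions $f_u(y_j)-f_u(x_1)$ increases along $C_{x_1x_2}$ at $u_0$ and the other decreases. Thus the lines of $y_1$ and $y_2$ have opposite colors at their crossing in the elevation coloring.

It remains to show that this crossing is a pivot for some $S$. By (V2), some $\mu(x,y)$ with $x\in X$ and $y\in Y$ differs between the two cells. Let $y'$ be the other vertex of $Y$. For $S\subseteq X$ and $T\subseteq Y$, let $R(S,T)$ be the rank of the following elements:

- the sets $L_z$ for $z\in S$ and the sets $U_z$ for $z\in T$;
- all elements present at $(u_0,b(u_0),d(u_0))$, other than the lower elements labeled in $X$ and the upper elements labeled in $Y$.

By (1),

$$\mu(x,y)+\kappa(x,y)=R(S+x,T)+R(S,T+y)-R(S,T)-R(S+x,T+y).$$

The set $S\subseteq X-x$ is the same in both cells, because $x_1,x_2$ are in the same order there. The set $T$ is empty in one cell and equals $\{y'\}$ in the other. So the two multiplicities differ by $D(S)-D(S+x)$, where

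$$D(S)=R(S,\{y\})+R(S,\{y'\})-R(S,\emptyset)-R(S,Y).$$

Hence $D(S)$ or $D(S+x)$ is nonzero. But $D(S)$ is the defect of the crossing of the lines of $y_1,y_2$ in the lower tie arrangement with parameter $S$.

The maximum is therefore a red–blue pivot in one of $O(n^2)$ arrangements. By Lemmas 9 and 10, each has at most $N$ such pivots. ∎

The bound is attained by surfaces.

**Theorem 12 (Lower bound).** *For every $m\ge3$ there is a generic closed connected triangulated surface, embedded in $\mathbb R^3$, with $O(m)$ simplices and at least $(m-2)(m-1)^2$ elevation maxima.*

The surface is a system of thin tubes around $3m$ paths with common endpoints. The first $m$ paths create linearly many loops. The next $m$ make the bottom of each of these loops oscillate as the direction tilts along one axis. The last $m$ do the same for the top as the direction tilts along the other axis. The proof is in Appendix A.2.

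## 8 Computing Elevation Maxima

Formula (2) also has an algorithmic use. Its left side can be evaluated by one walk around the boundary of a region, and it vanishes only if the region contains no red–blue pivot.

**Lemma 13.** *Consider a tie arrangement with one of our three colorings, whose matroid is graphic with $N$ elements. In $O(N^{3/2}\log N)$ time one can*

1. *list all red–blue pivots, and*
2. *build a structure that returns the rank of any face incident to a query point in $O(\sqrt N)$ time.*

Applying this lemma to all tie arrangements gives the algorithm.

**Theorem 14.** *All elevation maxima of a generic complex with $n$ simplices in $\mathbb R^3$ can be computed deterministically in $O(n^{7/2}\log n)$ time.*

Both proofs are in Appendix A.3.

## 9 Extension to Persistent Homology Transforms

The proof of Theorem 11 uses only the existence of an encoding of linear size. Let $K$ now have any dimension. Definition 3 applies verbatim to the finite persistence pairs of the sublevel sets of $f_u$ in degree $k$. The elevation of such a pair is its persistence.

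**Theorem 15.** *Fix a degree $k$ and a coefficient field. For a generic complex with $n$ simplices mapped to $\mathbb R^3$, the finite degree-$k$ persistence pairs have $O(n^3)$ elevation maxima.*

The proof is in Appendix A.4.

## 10 Conclusion and Discussion

The worst-case number of elevation maxima is $\Theta(n^3)$, and all of them can be found in $O(n^{7/2}\log n)$ time. Both upper bounds come from one conservation law for rank jumps in a line arrangement.

Two questions remain. Our lower bound uses surfaces of genus $\Theta(n)$, and we do not know the worst case for spheres. The running time also exceeds the worst-case output size by a factor of $\sqrt n\log n$. Closing this gap may require sharing work between different tie circles.

## A Detailed Proofs

### A.1 Proofs for Section 5

*Proof of Lemma 7.* In a graphic matroid, let $c(\cdot)$ count components. Then

$$\delta(P,Q\mid B)=c(B)-c(B\cup P)-c(B\cup Q)+c(B\cup P\cup Q). \tag{3}$$

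*Branch pairs.* Take a root node, a node for each vertex of $K$, and a node for each edge of $K$. Add two kinds of arcs:

- for each edge $e$ and each endpoint $v$ of $e$, an upper arc from $e$ to $v$, labeled $v$;
- for each vertex $w$, a lower arc from the root to $w$, labeled $w$ and present if $f_u(w)\le b$.

The set $\{f_u\le d\}$ deformation retracts onto the subcomplex spanned by its vertices. So the present arcs leave the following components:

- the component of the root;
- one for each component counted by $N^{\rm br}_u(b,d)$;
- an isolated node for each vertex or edge lying entirely above $d$.

Their number is $N^{\rm br}_u(b,d)$ plus a separable function. Both $L_x$ and $U_y$ are absent at $(b^-,d^-)$. Hence (3) gives (1) with $\kappa=0$.

*Loop pairs.* Take a node for each simplex. For each proper face relation $\sigma\subset\tau$ and each ordered pair $(w,v)$ of vertices of $\sigma$, possibly equal, add a *middle node* with two arcs:

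- a lower arc to $\sigma$, labeled $w$ and present if $f_u(w)\ge b$;
- an upper arc to $\tau$, labeled $v$.

Some middle node between $\sigma$ and $\tau$ has both arcs present exactly when $\sigma$ meets the slab $\{b\le f_u\le d\}$. Each simplex meets the slab in a convex set. So the present arcs leave the following components:

- one for each component of the slab;
- one for each simplex entirely below $b$ or entirely above $d$;
- one for each middle node with $f_u(w)<b$ and $f_u(v)>d$.

The second count is separable. Both $L_x$ and $U_y$ are absent at $(b^+,d^-)$. Hence (3) gives (1), where $\kappa(x,y)$ is the number of middle nodes with $(w,v)=(x,y)$.

Both graphs have size $O(n)$, since $\dim K\le2$. The values of $\kappa$ are obtained by sorting the middle nodes by their labels. ∎

### A.2 Proofs for Section 7

*Proof of Theorem 12.* We specify a point by its height as an affine function $z+s\xi+t\zeta$ of two parameters $s,t\in[0,4m]$. This is the height of the point $(\Lambda\xi,\Lambda\zeta,z)$ along the vector $w=(s/\Lambda,\,t/\Lambda,\,1)$. We choose the large constant $\Lambda$ below. Until then we work with these unnormalized heights.

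**A graph.** Put

$$a_k=-2+\frac km,\qquad c_k=1+\frac km,\qquad \eta=\frac1{4m}.$$

Let $\Gamma$ consist of two hubs of height $0$, joined by $3m$ internally disjoint paths. Each path has two interior vertices. For $1\le i\le m$, their heights are:

- $a_i$ and $c_i$ on the path $P_i$;
- $-1\pm(s-4i)$ on the path $S_i$;
- $1\pm(t-4i)$ on the path $T_i$.

Define

$$g(s)=\max_i\,(-1-|s-4i|),\qquad g'(t)=\min_i\,(1+|t-4i|).$$

Fix $1\le k\le m-2$. Let $W_k$ be the open square of half-width $3\eta$ centered at $(a_k,c_{k+1})$. It lies in $(-2,-1)\times(1,2)$. For $(b,d)\in W_k$, the slab $[b,d]$ contains both hubs, and it contains:

- $P_k$ if and only if $b\le a_k$;
- $P_{k+1}$ if and only if $d\ge c_{k+1}$;
- no other $P_i$;
- $S_i$ if and only if $b\le-1-|s-4i|$;
- $T_i$ if and only if $d\ge1+|t-4i|$.

For $S_i$, note that the stated inequality forces $|s-4i|<1$, so the other interior vertex has negative height and also lies in the slab. The case of $T_i$ is symmetric.

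Thus the number $\nu(b,d)$ of paths contained in the slab is separable on $W_k$. The first Betti number of the slab is $\nu-1+\mathbf 1[\nu=0]$. Its Euler characteristic is

$$\chi(\{f\le d\})+\chi(\{f\ge b\})-\chi(\Gamma),$$

which is also separable. So on $W_k$, up to a separable function, the number of components of the slab equals

$$\mathbf 1[\nu=0]=\mathbf 1[b>b^*]\cdot\mathbf 1[d<d^*],$$

where

$$b^*=\max(a_k,\,g(s)),\qquad d^*=\min(c_{k+1},\,g'(t)).$$

Whenever $(b^*,d^*)\in W_k$, it is therefore the only point of the loop diagram of $\Gamma$ in $W_k$, and it has multiplicity one.

For $1\le i,j\le m-1$, let $I$ be the component of $\{s:g(s)\le a_k+\eta\}$ containing $4i+2$. Let $J$ be the component of $\{t:g'(t)\ge c_{k+1}-\eta\}$ containing $4j+2$. Then $I\subset(4i,4i+4)$ and $J\subset(4j,4j+4)$. On the rectangle $I\times J$:

- $(b^*,d^*)$ is within $\eta$ of the center of $W_k$ in each coordinate;
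- $d^*-b^*=c_{k+1}-a_k$ at $(s,t)=(4i+2,4j+2)$;
- $d^*-b^*\le c_{k+1}-a_k-\eta$ on the boundary.

**A surface.** Put $\varepsilon=\eta/10$. Choose $\Lambda$ so large that dividing by $|w|$ changes every number in $[0,4]$ by less than $\varepsilon$. Perturb the vertices of $\Gamma$ slightly, so that $\Gamma$ is embedded with straight edges.

Surround each vertex by a small convex polytope that has a facet perpendicular to each incident edge and crossed by that edge. Such a polytope is obtained from planes tangent to a small sphere, and its complexity is linear in the degree. For each edge, cut a tiny triangular hole in each of the two corresponding facets, and join the holes by a thin prism.

Triangulate the result and perturb its vertices to generic position. This gives an embedded closed connected surface $M$ with $O(m)$ simplices.

Collapsing each punctured polytope to its vertex and each prism to its edge defines a piecewise linear surjection $\pi:M\to\Gamma$ with connected fibers. Let $f_\Gamma$ be the unperturbed height function on $\Gamma$. The slabs of $f_\Gamma\circ\pi$ and of $f_\Gamma$ have the same numbers of components, so the two functions have the same loop diagram. If all sizes and perturbations are small enough, the height function on $M$ is within $\varepsilon$ of $f_\Gamma\circ\pi$ for all $(s,t)\in[0,4m]^2$.

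By Theorem 2, for $(s,t)\in I\times J$ the loop diagram of $M$ has exactly one point in the concentric square of half-width $2\eta$. This point is within $\varepsilon$ of $(b^*,d^*)$ in each coordinate. By Theorem 2 again, it moves continuously. Since it is the only point in the square, the multiplicity of its pair drops to zero whenever the pair changes. So it satisfies (V1) and (V2).

After normalizing $w$, its elevation at $(4i+2,4j+2)$ exceeds its elevation anywhere on the boundary of $I\times J$ by at least $\eta-5\varepsilon>0$. Hence it has a local maximum in the interior.

For fixed $k$ the rectangles are disjoint, and for different $k$ the smaller squares have disjoint interiors. So the $(m-2)(m-1)^2$ maxima obtained in this way are distinct. ∎

### A.3 Proofs for Section 8

*Proof of Lemma 13.* Contract the arcs that are always present and delete those that are never present. Symbolically split each bundle into distinct, nearby parallel lines with one element each.

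The total flow across a split bundle is unchanged, since the rank jumps telescope. Applying (2) to a small neighborhood of an original red–blue crossing shows that it is a pivot exactly when one of the crossings replacing it is. So we may assume one element per line.

**Minors.** Apply Theorem 4 with $\rho=\sqrt N$. Translate the hierarchy symbolically by a generic vector, so that triangle boundaries avoid crossings and color changes and contain no line. This adds $O(1)$ lines to each triangle, because no three lines are concurrent.

For each triangle, form a minor of the graph. Contract the arcs present throughout the triangle, delete the arcs absent throughout it, and discard isolated nodes. Store the rank of the contracted set. Inside the triangle, the rank of a point is this stored number plus its rank in the minor.

Each minor is computed from the minor of the parent in time linear in the size of the latter. The total time is

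$$\sum_i O\!\left(c^{2i}\cdot \frac{N}{c^i}\right)=O(N^{3/2}).$$

There are $O(N)$ leaves, and each has a minor of size $O(\sqrt N)$. A rank query descends to a leaf and counts components in its minor. This proves part 2.

**Pivots.** Clip the leaves to a rectangle in $\Omega$ that contains all crossings, and triangulate the pieces. Such a rectangle can be computed within the time bound, or treated symbolically.

Consider a triangle $\Delta$ crossed by $m$ lines. Walking once around its boundary toggles each of the $m$ arcs twice. By Theorem 5, we obtain the rank after every toggle in $O(m\log m)$ time. The rank jumps are the flows at the boundary, so they determine $\Phi(\Delta)$. We then proceed as follows.

- If $\Phi(\Delta)=0$, discard $\Delta$. By (2), it contains no red–blue pivot.
- Otherwise, if $m$ is below a suitable constant, inspect all crossings in $\Delta$.
- Otherwise, use Theorem 4 with $\rho=2$ to split $\Delta$ into $O(1)$ triangles, each crossed by at most $m/2+O(1)$ lines. Perturb as before, compute the minors in $O(m)$ time, and recurse.

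The triangles at any one depth have disjoint interiors. By Lemma 9, at most $N$ of them have $\Phi>0$. So $O(N)$ triangles are examined at each depth $j$, each with $O(1+2^{-j}\sqrt N)$ lines. Summing over the $O(\log N)$ depths gives $O(N^{3/2}\log N)$ time. ∎

*Proof of Theorem 14.* We generate the candidates identified in the proof of Theorem 11 and test each one.

There are $O(n^2)$ candidates that have one leg or belong to the global pair. Each is tested directly in $O(n)$ time, by counting components in the graphs of Lemma 7 or by finding the extreme vertices.

For each choice of $x_1,x_2$ and each of the two encodings, apply Lemma 13 to the $O(1)$ tie arrangements and their colorings. This lists $O(n)$ candidates with three or four legs. Add the $O(n)$ two-legged candidates, which are the critical points of the functions $f_u(v)-f_u(x_1)$ on $C_{x_1x_2}$.

Each of these candidates $(u_0,X,Y)$ is a point on one or two lines of a tie arrangement. By (1), the multiplicities of all pairs in $X\times Y$, in all cells incident to $u_0$, are determined by $\kappa$ and the ranks $R(S,T)$ for $S\subseteq X$ and $T\subseteq Y$. These are the ranks of the faces around the candidate in the four arrangements that differ only in the choice of subset of $\{x_1,x_2\}$. So $O(1)$ rank queries supply them, in $O(\sqrt n)$ time.

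There are only $O(1)$ assignments of pairs to incident cells. For each assignment we check (V1), (V2) and local maximality in constant time.

The cost for one choice of $x_1,x_2$ is $O(n^{3/2}\log n)$, and there are $O(n^2)$ choices. The maxima for the branch pairs of $-u$ follow by symmetry. Sorting the $O(n^3)$ outputs removes duplicates within the time bound. ∎

### A.4 Proofs for Section 9

*Proof of Theorem 15.* Let $K_b$ be the subcomplex spanned by the vertices of height at most $b$. Write $C_k$, $Z_k$ and $B_k$ for chains, cycles and boundaries.

In $C_k(K)$, take a lower vector $\sigma$ for each $k$-simplex $\sigma$, present when $\sigma\in K_b$. Take an upper vector $\partial\tau$ for each $(k+1)$-simplex $\tau$, present when $\tau\in K_d$. For $b<d$, the present vectors have rank

$$\dim C_k(K_b)+\dim B_k(K_d)-\dim\bigl(Z_k(K_b)\cap B_k(K_d)\bigr).$$

Up to a separable function, this is the rank of $H_k(K_b)\to H_k(K_d)$. Its defect at a pair of vertices is therefore the multiplicity of that persistence pair.

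It remains to make each element depend on a single vertex. Let $z$ be the vector of a simplex with vertices $v_0,\dots,v_j$, where $j\ge1$. Introduce new coordinates $e_1,\dots,e_j$, used only for this simplex. Replace $z$ by

$$z-e_1,\quad e_1-e_2,\quad\dots,\quad e_{j-1}-e_j,\quad e_j,$$

labeled $v_0,\dots,v_j$ respectively. These vectors are lower or upper as $z$ was.

A proper subset of this group raises the rank by its size. The whole group raises the rank by $j$ plus the contribution of $z$. So the new rank equals the old rank plus a sum of terms that each depend on only one level, and the defects are unchanged.

We obtain an encoding with $O((k+2)n)$ elements and $\kappa=0$. The proof of Theorem 11 now applies. ∎
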